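\documentclass[showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\Sp}{\mathop{\rm Sp}}

\begin{document}

\title{STABLE PHASE WITH PAIR CORRELATIONS IN A PHONON GAS\\
WITH A FINITE-RANGE INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional quantum crystal with two acoustic branches and a
saturating attraction between phonon pairs is considered. It is
proved that, for a large but finite interaction range, the exact
Gibbs state at low temperatures has long-range order of pairs, broken
phase symmetry and a free energy below that of the Debye phase. There
is no one-phonon condensate at any temperature, and the pair order is
absent at high temperatures. As the range grows, the self-consistent
field model becomes exact. In this limit the transition is of second
order and the heat capacity jumps upward on cooling.
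\end{abstract}
\maketitle

\section{Introduction}

A condensate of boson pairs without a condensate of single bosons has
been discussed since the works \cite{VB,EI,NSJ}. The difficulty is
its stability. In a Bose gas with contact attraction the paired
solution is a saddle point of the thermodynamic potential
\cite{Jeon}. For phonons the problem was posed by Poluektov
\cite{Pol}. In the self-consistent field approximation he found a
paired state with a linear spectrum, but this state is a maximum of
the free energy. He pointed to polarizations, further nonlinear terms
and the correlation energy as effects that remained to be included.
A rigorous solution of a pair Hamiltonian, stabilized by a mean-field
repulsion, was given by Pul\'e and Zagrebnov \cite{PZ}. It concerns
massive bosons with an interaction of infinite range. For short-range
forces, order has been proved for the displacements in anharmonic
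crystals \cite{KKK}, which is a one-phonon order, and for quadrupole
moments of bounded spins \cite{AZ,Uel}. Coexistence of two phases of
the same symmetry is known for a classical crystal with a nonconvex
potential \cite{BK}. We know of no proof that a gas of acoustic
phonons can have an equilibrium phase in which pairs are ordered and
single phonons are not.

This work gives such a proof for an explicit Hamiltonian with forces
of finite range. We first show that saturation of the attraction
turns the paired solution into the absolute minimum of the
self-consistent free energy, and calculate its thermodynamic
quantities. We then bound the correlation energy and prove that the
pair order survives in the exact Gibbs state of the infinite crystal,
although the broken symmetry is continuous. Finally, we prove that
the phonons remain acoustic and uncondensed, and that heating
restores the symmetry. The results are collected in the theorem of
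Sec.~\ref{S9}.

\section{Hamiltonian of phonons with a saturating attraction}

The interaction
$(g_0/V)\sum_{k,k'}a_k^+a_{-k}^+a_{-k'}a_{k'}$ of \cite{Pol} has to
be modified before one can speak of equilibrium. In the coherent
state with $a_k=a_{-k}=\alpha$ for one pair of modes, the energy
above the vacuum is $2\hbar\omega_k|\alpha|^2+4g_0|\alpha|^4/V$. For
every $g_0<0$ it is unbounded below, so the partition function
diverges. We shall therefore switch the attraction off at large
amplitudes.

Consider a periodic cubic lattice of $N=L^3$ sites $n$. Each site has
a displacement $u_n=(u_n^1,u_n^2)$ and a momentum $p_n$. The center
of mass is removed, so that $\sum_nu_n=0$. Put $\psi_n=u_n^1+iu_n^2$,
$\pi_n=p_n^1+ip_n^2$, and let $\eta_b=\psi_{n'}-\psi_n$ be the strain
of the nearest-neighbor bond $b=(n,n')$. With $\hbar$, the mass and
the spring constant equal to unity,
\begin{equation}\label{H0}
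H_0=\frac12\sum_np_n^2+\frac12\sum_b|\eta_b|^2
=\sum_{k\ne0}\omega_k\big(a_k^+a_k+\tilde a_k^+\tilde a_k+1\big),
\qquad \omega_k^2=2\sum_{i=1}^3(1-\cos k_i).
\end{equation}
Here $a_k$ and $\tilde a_k$ describe ``bare'' phonons of the two
circular polarizations:
\begin{equation}\label{modes}
\psi_k=\omega_k^{-1/2}\big(a_k+\tilde a_{-k}^+\big),\qquad
\pi_k=-i\omega_k^{1/2}\big(a_k-\tilde a_{-k}^+\big).
\end{equation}
The phase transformation $a_k\to e^{i\theta}a_k$,
$\tilde a_k\to e^{-i\theta}\tilde a_k$ is the rotation
$\psi\to e^{i\theta}\psi$. We write $f_D(T)$ and $E(T)$ for the free
energy and the energy per site of one harmonic branch, and $E_0=E(0)$
(Appendix~\ref{AA}). The harmonic state is called the Debye phase.

Divide the lattice into $N_c=(L/\ell)^3$ closed cubic cells $c$ of
side $\ell\ge4$, where $L/\ell\ge4$ is even. Neighboring cells share
the sites of a face. A bond contained in $j$ cells has weight
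$\alpha_{bc}=1/j$ in each of them and weight zero in the others.
Define
\begin{equation}\label{sq}
s_c=\ell^{-3}\sum_b\alpha_{bc}|\eta_b|^2,\qquad
q_c=\ell^{-3}\sum_b\alpha_{bc}\eta_b^2,\qquad X_c=(s_c,q_c),
\end{equation}
so that $|q_c|\le s_c$. The pair field is $P_c=P(X_c)$, where
\begin{equation}\label{P}
P(s,q)=q\exp\bigg[-\frac{(s-2E_0)^2+|q|^2}{2r^2}\bigg].
\end{equation}
The exponential equals unity at the vacuum values $s=2E_0$, $q=0$,
and $r$ is the scale of saturation. We have $|P_c|\le r$, and
$P_c\to e^{2i\theta}P_c$ under the phase transformation. The
Hamiltonian is
\begin{equation}\label{H}
H=H_0+W,\qquad
W=-\frac{g\ell^3}{3}\sum_{\langle cc'\rangle}\re P_c^*P_{c'}
-h\ell^3\sum_c\re P_c,\qquad g>0,
\end{equation}
where $\langle cc'\rangle$ runs over the $3N_c$ pairs of cells with a
common face. The source $0\le h\le gr$ serves to define
quasi-averages and is zero unless stated otherwise. At $h=0$ the
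Hamiltonian is phase invariant, and
\begin{equation}\label{Wsq}
W=\ell^3\sum_cV(X_c)+\frac J2\sum_{\langle cc'\rangle}|P_c-P_{c'}|^2,
\qquad V=-g|P|^2,\qquad J=\frac{g\ell^3}{3}.
\end{equation}
Since $W$ is bounded, the free energy $F=-T\ln\Sp e^{-\beta H}$ and
the Gibbs averages $\langle\ldots\rangle$ exist. The limit
$L\to\infty$ is always taken first, at fixed $\ell$.

If one cell filled the crystal and there were no saturation, the
interaction would be $-gN|q|^2$. By (\ref{modes}) it contains the
term $-(g/N)\sum\omega_k\omega_{k'}a_k^+a_{-k}^+a_{-k'}a_{k'}$. Thus
(\ref{H}) is a finite-range, saturating form of the attraction
between pairs of phonons with opposite momenta.

Throughout the paper we fix the dimensionless coupling
\begin{equation}\label{gamma}
\gamma\equiv4gE_0,\qquad 1<\gamma<e,
\end{equation}
and take $r$ sufficiently small, depending only on $\gamma$. The
letter $K$ denotes constants that may depend on $g$ and $r$, but
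never on $L$ or $\ell$.

\section{Minimum of the self-consistent free energy}\label{S3}

Following \cite{Pol}, we describe ``dressed'' phonons by energies
$\xi\omega_k$, now with a separate factor for each linear
polarization:
\begin{equation}\label{HS}
H_S=\frac12\sum_np_n^2+\frac12\sum_b\Big[\xi_1^2(\re\eta_b)^2
+\xi_2^2({\rm Im}\,\eta_b)^2\Big],\qquad
\frac12\le\xi_1^2\le\xi_2^2\le\frac32 .
\end{equation}
It will follow from Sec.~\ref{S5} that this choice loses nothing at
large $\ell$. The squared strain per site of a branch is
$w=\xi^{-1}E(T/\xi)$, a strictly decreasing function of $\xi$.
Regarding $\xi$ as a function of $w$, put
\begin{equation}\label{I}
I(w)=\xi f_D(T/\xi)+\frac{1-\xi^2}{2}\,w,\qquad
I'=\frac{1-\xi^2}{2},\qquad
I''=\frac{\xi^3}{E(T/\xi)+(T/\xi)E'(T/\xi)} .
\end{equation}
The function $I$ has its minimum $f_D(T)$ at $w=E(T)$. The
self-consistent free energy per site is
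\begin{equation}\label{f}
f=I(w_1)+I(w_2)+V(s,d),\qquad s=w_1+w_2,\quad d=w_1-w_2\ge0 .
\end{equation}
We denote its minimum by $f_*(T)$. Introduce the variables
\begin{equation}
x=\frac{s-2E_0}{r},\qquad y=\frac{d^2}{r^2},\qquad
t=\frac{2[E(T)-E_0]}{r},\qquad G=\frac{4E_0}{r^2}\,(f-2f_D).
\end{equation}
The reduced temperature $t$ increases with $T$. The Debye phase is
the point $(x,y)=(t,0)$. There $G=0$, and this is the only minimum on
the line $y=0$.

By (\ref{A2}), $I''\ge1/(8E)$ with $E=E(T)=E_0+rt/2$. Hence at any
point with $y>0$ and $G\le0$,
\begin{equation}\label{apriori}
(x-t)^2+y\le32gE\,ye^{-x^2-y}.
\end{equation}
This gives $e^{x^2+y}\le32gE$ and $(x-t)^2\le32gE$, whence
$t^2\le128g(E_0+rt/2)$. For $r\le1$, therefore, a competitor of the
Debye phase has $t$, $|x|$ and $y$ bounded by a constant depending
only on $\gamma$. On bounded sets (Appendix~\ref{AA})
\begin{equation}\label{G}
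G=G^0+O(r),\qquad G^0=(x-t)^2+y-\gamma ye^{-x^2-y}.
\end{equation}
This estimate may be differentiated any number of times in $x,y$ and
once in $t$.

We first minimize $G^0$ over $y\ge0$. If $x^2\ge\ln\gamma$, the
minimum is at $y=0$. Otherwise it is at the unique root $0<y<1$ of
\begin{equation}\label{gap}
\gamma(1-y)e^{-x^2-y}=1 .
\end{equation}
On this curve
\begin{equation}\label{hess}
G^0_{yy}=\frac{2-y}{1-y},\quad G^0_{xy}=2x,\quad
G^0_{xx}=\frac{2-4x^2y}{1-y},\quad
G^0_{xx}-\frac{(G^0_{xy})^2}{G^0_{yy}}
=\frac{2}{1-y}\bigg(1-\frac{2x^2}{2-y}\bigg).
\end{equation}
Equation (\ref{gap}) implies $x^2\le\ln\gamma-2y<1-2y$, so the last
expression is positive. Consequently $\min_yG^0$ is a continuously
differentiable, strictly convex function of $x$, and $G^0$ has
exactly one minimum. For $t\ge t_0\equiv\sqrt{\ln\gamma}$ it is the
Debye point. For $t<t_0$ it has $y>0$. The Hessian at the minimum is
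positive definite for $t\le t_0+\epsilon$, with some $\epsilon>0$.

For small $r$ every minimum of $G$ is close to that of $G^0$,
uniformly in $t$. If $t\ge t_0+\epsilon$, then $G_y>0$ in this
neighborhood and the minimum is the Debye point. If
$t\le t_0+\epsilon$, then $G$ is strictly convex there and the
minimum is unique. It is the Debye point exactly when
\begin{equation}\label{lambda}
\lambda(t)\equiv G_y\big|_{x=t,\,y=0}
=\frac{E_0}{E(T)+TE'(T)}-\gamma e^{-t^2}\ge0 .
\end{equation}
By (\ref{G}), $\lambda$ has a single zero $t_c=t_0+O(r)$, and this
zero is simple. The critical temperature is thus determined by
\begin{equation}\label{Tc}
4g\big[E(T_c)+T_cE'(T_c)\big]=\exp\frac{4[E(T_c)-E_0]^2}{r^2},
\qquad
T_c^4\sim\frac{15}{\pi^2}\,r\sqrt{\ln\gamma}\quad(r\to0).
\end{equation}

Let $(s_*,d_*)$ be the minimum and $\sigma(T)=P(s_*,d_*)$ the order
parameter. By uniqueness they are continuous in $T$. We have found
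that $\sigma>0$, $\xi_1<\xi_2$ and $f_*<2f_D$ for $0\le T<T_c$,
whereas $\sigma=0$ and $f_*=2f_D$ for $T\ge T_c$.

\section{Thermodynamic quantities and the jump of heat capacity}

At the minimum one may differentiate (\ref{f}) with respect to $T$ at
fixed $w_j$. The entropy and the heat capacity per site are
\begin{equation}
\frac SN=-\sum_{j=1,2}f_D'(T/\xi_j),\qquad
\frac{C_V}{N}=\sum_{j=1,2}E'(T/\xi_j)
\bigg(1-\frac{T}{\xi_j}\frac{d\xi_j}{dT}\bigg).
\end{equation}
The minimum at $T=0$ is nondegenerate, so $d\xi_j/dT$ stays bounded
as $T\to0$. Therefore
\begin{equation}\label{T3}
\frac{C_V}{N}\sim\frac{2\pi^2}{15}
\big[\xi_1^{-3}(0)+\xi_2^{-3}(0)\big]T^3\qquad(T\to0).
\end{equation}
The paired phase obeys the cubic law, in contrast to the quadratic
law found for the unstable state in \cite{Pol}.

Just below $T_c$, the equations $G_x=G_y=0$ give
\begin{equation}
y=-\frac{\lambda}{b}+O(\lambda^2),\qquad
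\min G=-\frac{\lambda^2}{2b}+O(\lambda^3),\qquad
b=\Big(G_{yy}-G_{xy}^2/G_{xx}\Big)_{t=t_c}.
\end{equation}
According to (\ref{G}) and (\ref{hess}), $b=2(1-\ln\gamma)+O(r)$ and
$\lambda'(t_c)=2\sqrt{\ln\gamma}+O(r)$. Hence
$\sigma\propto(T_c-T)^{1/2}$ and the transition is of second order.
Using $dt/dT=2E'/r$, we obtain
\begin{equation}\label{jump}
\frac{C_V(T_c-0)-C_V(T_c+0)}{N}
=\frac{2T_cE'(T_c)^2}{E_0}\,\frac{\ln\gamma}{1-\ln\gamma}\,
\big[1+O(r)\big]>0 .
\end{equation}

\section{Contribution of the correlation energy}\label{S5}

We now compare $f_*$ with the exact free energy. That mean-field
theory becomes exact at long range is the idea of Lebowitz and
Penrose \cite{LP}. In this section and the next, $0<T\le T_1$ with an
arbitrary fixed $T_1$, on which $K$ may depend.

{\it Upper bound}. We use the variational inequality
$F\le F_S+\langle H-H_S\rangle_S$ at the minimum of (\ref{f}). In the
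state (\ref{HS}) the strains are Gaussian. The eigenvalues of their
covariance matrix are at most
$\max_{k,j}(\omega_k/2\xi_j)\coth(\xi_j\omega_k/2T)\le K$. By Wick's
theorem $X_c$ has variance at most $K\ell^{-3}$, and its mean tends
to $(s_*,d_*)$ as $L\to\infty$. Since $P$ and its first two
derivatives are bounded,
\begin{equation}\label{up}
\limsup_{L\to\infty}F/N\le f_*+K\ell^{-3}+hr .
\end{equation}

{\it Reflections}. Consider the more general interaction
\begin{equation}\label{gen}
\ell^3\sum_cV_c(X_c)+\frac{J'}{2}\sum_{\langle cc'\rangle}
|P_c+\varphi_c-P_{c'}-\varphi_{c'}|^2,\qquad J'\ge0,
\end{equation}
where $\varphi_c$ are complex numbers and the functions $V_c$ leave
the total potential confining. Its partition function satisfies
\begin{equation}\label{chess}
Z(\{V_c,\varphi_c\})\le\prod_cZ_{\rm hom}(V_c,\varphi_c)^{1/N_c},
\end{equation}
where in $Z_{\rm hom}$ all cells carry the same pair $(V_c,\varphi_c)$.

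To prove this, restore the center of mass, add
$\frac12\Omega^2\sum_nu_n^2$, and write $Z$ as a Feynman--Kac
integral. Cut the torus into two equal halves by two planes made of
cell faces, and fix the paths of the sites in these planes. The
halves are then coupled only by factors
$\exp\big[-\frac12J'\int_0^\beta|A-A'|^2d\tau\big]$, with $A$ and
$A'$ belonging to different halves. Such a factor is a positive
definite kernel, being the Fourier transform of a Gaussian measure.
The quantities (\ref{sq}) do not depend on the orientation of bonds,
so reflection takes $X_c$ to the same quantity in the mirror cell.
The Schwarz inequality gives $Z^2\le Z_+Z_-$, where $Z_\pm$ is
obtained by reflecting the data of one half onto the other. The
chessboard theorem (Appendix~\ref{AC}) now yields (\ref{chess}). The
center of mass contributes the same factor to both sides. We cancel
it and let $\Omega\to0$.

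{\it Lower bound}. Let $\widetilde V(s,q)$ be any bounded
phase-invariant function with Lipschitz constant at most $1/6$. Let
$\widetilde F$ be the free energy of
$\widetilde H=H_0+\ell^3\sum_c\widetilde V(X_c)$, and let $\tilde f$
be (\ref{f}) with $\widetilde V$ in place of $V$. We shall show that
\begin{equation}\label{low}
\liminf_{L\to\infty}\widetilde F/N\ge\min\tilde f-K\ell^{-2},
\end{equation}
where $K$ depends only on $T_1$ and $\sup|\widetilde V|$.

Regard $\eta_b$ as a real two-component vector and identify $X_c$
with the matrix $Q_c=\ell^{-3}\sum_b\alpha_{bc}\,\eta_b\otimes\eta_b$,
whose eigenvalues are $(s_c\pm|q_c|)/2$. On the cone $|q|\le s$
choose smooth functions $\zeta_0,\ldots,\zeta_M$ with
$\sum_i\zeta_i^2=1$. The function $\zeta_0$ is supported in $s\ge R$,
and the others in sets of diameter $\delta$ lying in $s\le R+1$. One
can arrange that $M\le K\delta^{-3}$ and
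$\sum_i|\partial\zeta_i|^2\le K\delta^{-2}$.

For $i\ge1$ take a point $Q_i$ of the support of $\zeta_i$, with
eigenvalues $\bar w_1,\bar w_2$. Let $w_j$ be the value nearest to
$\bar w_j$ among those with $1/2\le\xi^2\le3/2$, and $\xi_j$ the
corresponding factor. Let $\kappa_i$ be the matrix with eigenvalues
$\xi_j^2$ and the eigenvectors of $Q_i$. On the support of $\zeta_i$,
\begin{equation}\label{lin}
\widetilde V(Q)\ge\tfrac12\Sp(\kappa_i-1)Q+\mu_i,\qquad
\mu_i=\widetilde V(Q_i)-\tfrac12\Sp(\kappa_i-1)Q_i-K\delta .
\end{equation}
If this linear function is put in every cell, the crystal is
harmonic. Its free energy per site at $L=\infty$ is
\begin{equation}\label{hom}
\sum_j\xi_jf_D(T/\xi_j)+\mu_i
=\sum_j\Big[I(w_j)+\tfrac14|\bar w_j-w_j|\Big]+\widetilde V(Q_i)-K\delta
\ge\min\tilde f-K\delta .
\end{equation}
The last step uses the Lipschitz condition and $\sqrt2/6<1/4$. For
$i=0$ take $\kappa_0=1/2$ and $\mu_0=R/4-\sup|\widetilde V|$. The
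inequality in (\ref{lin}) again holds, and for a large fixed $R$ so
does the final bound in (\ref{hom}).

For a set of indices ${\bf i}=\{i_c\}$ put
$\zeta_{\bf i}=\prod_c\zeta_{i_c}(X_c)$. Let $H_{\bf i}$ be the
quadratic Hamiltonian that has the linear function number $i_c$ in
the cell $c$. The IMS localization formula \cite{CFKS} and
(\ref{B1}) give
\begin{equation}
\widetilde H=\sum_{\bf i}\zeta_{\bf i}\widetilde H\zeta_{\bf i}
-\frac12\sum_{c,i}\big|\partial_u\zeta_i(X_c)\big|^2
\ge\sum_{\bf i}\zeta_{\bf i}H_{\bf i}\zeta_{\bf i}
-KN_c\delta^{-2}\ell^{-3}.
\end{equation}
The map $\Psi\mapsto\{\zeta_{\bf i}\Psi\}$ is an isometry. By the
min--max principle, the partition function of the last sum is
therefore at most $\sum_{\bf i}\Sp e^{-\beta H_{\bf i}}$. Each of
these $(M+1)^{N_c}$ terms is bounded by (\ref{chess}) with $J'=0$,
and then by (\ref{hom}). The total error per site is at most
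$K(\delta+\delta^{-2}\ell^{-6}+\ell^{-3}|\ln\delta|)$. The choice
$\delta=\ell^{-2}$ proves (\ref{low}).

The Lipschitz constant of $V$ is $O(gr)$, and we take it below
$1/12$. Dropping the positive term in (\ref{Wsq}) and combining
(\ref{up}) with (\ref{low}), we obtain at $h=0$
\begin{equation}\label{exact}
f_*-K\ell^{-2}\le\liminf_{L\to\infty}\frac FN
\le\limsup_{L\to\infty}\frac FN\le f_*+K\ell^{-3}.
\end{equation}

{\it Distribution in one cell}. Let $\Delta(X)$ be the smaller of $1$
and the distance from $X$ to the circle $s=s_*$, $|q|=d_*$. Take
$\widetilde V=V-\epsilon\Delta$ with $\epsilon\le1/12$. The
inequality $\widetilde F\le F+\langle\widetilde H-H\rangle$ gives
\begin{equation}
\epsilon\limsup_{L\to\infty}\langle\Delta(X_c)\rangle
\le f_*-\min(f-\epsilon\Delta)+K\ell^{-2}+2hr .
\end{equation}
At the minimum of $f-\epsilon\Delta$ one has $f\le f_*+\epsilon$.
Hence the first two terms on the right add up to at most
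$\epsilon\max\{\Delta:\ f\le f_*+\epsilon\}$. This is $o(\epsilon)$
uniformly in $0\le T\le T_1$, by compactness and the uniqueness shown
in Sec.~\ref{S3}. Therefore, uniformly in $T$,
\begin{equation}\label{conc}
\limsup_{L\to\infty}\langle\Delta(X_c)\rangle\to0
\qquad(\ell\to\infty,\ h\to0).
\end{equation}
In particular, $\langle|P_c|^2\rangle\to\sigma^2$.

\section{Long-range order and anomalous averages}

Relation (\ref{conc}) fixes the modulus of the pair field. It remains
to show that its phase is coherent across the infinite crystal at a
fixed $\ell$. We apply the method of infrared bounds \cite{FSS,DLS}
to the composite field $P_c$. Define, at $h=0$,
\begin{equation}
{\cal P}=\frac1{N_c}\sum_cP_c,\qquad
m^2=\liminf_{L\to\infty}\langle|{\cal P}|^2\rangle .
\end{equation}

Put $V_c=V$ and $J'=J$ in (\ref{chess}). A constant shift $\varphi$
drops out of (\ref{gen}), so $Z(\{\varphi_c\})\le Z(0)$. Let $A_k$ be
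a normalized Fourier component of $\re P_c$ or ${\rm Im}\,P_c$ on the
lattice of cells, whose spacing is taken as unity. Expansion to
second order in $\varphi$ bounds the susceptibility defined in
Appendix~\ref{AC}:
\begin{equation}
\chi(A_k)\le\frac1{J\omega_k^2},\qquad k\ne0 .
\end{equation}
The double commutator is $[A_k^+,[H,A_k]]=|\partial_uA_k|^2$. Its sum
over $k$ and both components equals
$\sum_c|\partial_uP_c|^2\le KN_c\ell^{-3}$, by (\ref{B2}). Now sum
(\ref{C1}) over $k\ne0$ and use the Parseval identity and the Schwarz
inequality:
\begin{equation}\label{IR}
0\le\langle|P_c|^2\rangle-\langle|{\cal P}|^2\rangle
\le\frac{2T\Sigma}{J}+K\sqrt{\frac{\Sigma}{J\ell^3}}\le K\ell^{-3},
\qquad\Sigma=\frac1{N_c}\sum_{k\ne0}\frac1{\omega_k^2}.
\end{equation}
The sum $\Sigma$ is bounded because the lattice is three-dimensional.
Together with (\ref{conc}) this gives, uniformly in $0<T\le T_1$,
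\begin{equation}\label{LRO}
\lim_{\ell\to\infty}m=\sigma(T).
\end{equation}
If $T_1<T_c$, it follows that $m>0$ on the whole interval for every
sufficiently large finite $\ell$.

We pass to quasi-averages by Griffiths' argument \cite{Gr}. Let
$\mathbb E$ denote the Feynman--Kac average at $h=0$, and put
$\bar{\cal P}=T\int_0^\beta{\cal P}(\tau)d\tau$. Then
$\mathbb E|\bar{\cal P}|^2=T\chi({\cal P})$. By (\ref{C1}) and
(\ref{B3}), its lower limit as $L\to\infty$ is at least $m^2$. The
variable $\bar{\cal P}$ is bounded and its phase is uniformly
distributed. So for any $m'<m$ the probability of
$\re\bar{\cal P}\ge m'$ stays above a positive constant. Since $F(h)$
is concave, for every $h>0$
\begin{equation}\label{quasi}
\liminf_{L\to\infty}\langle\re P_c\rangle_h\ge
\liminf_{L\to\infty}\frac{T}{Nh}\ln\mathbb E\,e^{\beta Nh\re\bar{\cal P}}
\ge m .
\end{equation}
Thus the phase symmetry is spontaneously broken. Let $T\le T_1<T_c$.
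On the circle $s=s_*$, $|q|=d_*$ we have $\re P\le\sigma$, with
equality only at $q=d_*$. By (\ref{conc}), (\ref{LRO}) and
(\ref{quasi}), the distribution of $X_c$ concentrates at the single
point $(s_*,d_*)$ in the successive limits $L\to\infty$, $h\to+0$,
$\ell\to\infty$.

Consider now the anomalous average of phonons with opposite momenta,
\begin{equation}
{\cal A}=\frac1N\sum_k\omega_k\re\langle a_ka_{-k}\rangle_h
=\frac1{4N}\re\Big\langle\sum_b\eta_b^2-\sum_n\pi_n^2\Big\rangle_h .
\end{equation}
The second form follows from (\ref{modes}) and the symmetry
$u^2\to-u^2$, which interchanges $a$ and $\tilde a$. Let
${\cal D}=\sum_n(u_n^1\partial/\partial u_n^1-u_n^2\partial/\partial u_n^2)$.
The virial theorem for the two components gives
${\cal A}=-\langle{\cal D}W\rangle_h/4N$. Since
${\cal D}s_c=2\re q_c$ and ${\cal D}q_c=2s_c$, the quantity
${\cal D}P_c$ is a bounded, uniformly continuous function of $X_c$.
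In the same limits, therefore, ${\cal A}$ tends to
$-\frac12(w_1\partial_{w_1}-w_2\partial_{w_2})V$ taken at the minimum
of (\ref{f}). There $\partial_{w_j}V=-I'(w_j)$, so that
\begin{equation}\label{anom}
{\cal A}\to\tfrac14\big[(1-\xi_1^2)w_1-(1-\xi_2^2)w_2\big]>0,
\end{equation}
uniformly in $T\le T_1$. The sign follows from $\xi_1<\xi_2$, because
$w$ strictly decreases with $\xi$, while $\xi^2w=\xi E(T/\xi)$ does
not decrease, by (\ref{A2}).

\section{Absence of a one-phonon condensate}\label{S7}

A static distortion of the lattice would also produce anomalous
averages. We exclude it at all temperatures and for all $h\le gr$.
The potential energy $U=\frac12\sum_b|\eta_b|^2+W$ need not be
convex, but we shall write the path measure as a mixture of even
log-concave measures. Mixture representations have been used for
classical gradient models with single-bond potentials in
\cite{BK,Sel,BCS}. Here one is needed for a many-body potential that
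breaks a continuous symmetry.

Put $Y_c=(x_c,z_c)=(s_c-2E_0,\,q_c)/r\in\mathbb R^3$ and
$W=\ell^3gr^2{\cal W}(\{Y_c\})$. The Gaussian factor in (\ref{P})
gives, with an absolute constant $K_0$,
\begin{equation}\label{Wb}
\bigg|\frac{\partial{\cal W}}{\partial Y_c}\bigg|\le K_0,\qquad
\delta^2{\cal W}\ge-K_0\sum_c\frac{|\delta Y_c|^2}{1+|Y_c|^2}.
\end{equation}
Take the three vectors
$e_j=(1,\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$ and a function $\rho$
with $\rho'(z)=\arctan z$. We have $(e_j\cdot Y)^2\le2|Y|^2$ and
$\sum_j(e_j\cdot Y)^2\ge\frac32|Y|^2$. Hence the Hessian of
$\sum_j\rho(e_j\cdot Y)$ is at least $\frac34(1+|Y|^2)^{-1}$, and
\begin{equation}
\Gamma={\cal W}+2K_0\sum_{c,j}\rho(e_j\cdot Y_c)+K_1\sum_cx_c
\end{equation}
is a convex function of $\{Y_c\}$. Its first two terms have bounded
derivatives. We can therefore fix an absolute constant $K_1$ such
that $\partial\Gamma/\partial x_c\ge|\partial\Gamma/\partial z_c|$
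everywhere. Since $|q_c|\le s_c$, every tangent plane of $\Gamma$ is
then a constant plus a nonnegative quadratic form in $u$. As the
supremum of these planes, $\Gamma$ is an even convex function of $u$.

The function $B(z)=K_0[\pi z-2\rho(z)]$ is increasing, and
$\sum_je_j\cdot Y_c=3x_c$. Consequently
\begin{equation}
W=\ell^3gr^2\Big[\Gamma+\sum_{c,j}B(e_j\cdot Y_c)\Big]
-(K_1+3\pi K_0)\,gr\sum_b|\eta_b|^2+{\rm const}.
\end{equation}
Let $r$ be so small that $(K_1+3\pi K_0)gr\le1/4$. Then
\begin{equation}\label{dec}
U=\frac14\sum_b|\eta_b|^2+U_1(u)+\ell^3gr^2\sum_{c,j}B(e_j\cdot Y_c),
\end{equation}
where $U_1$ is even and convex, and each $e_j\cdot Y_c$ is a constant
plus a nonnegative quadratic form in $u$. In particular, the
undistorted lattice is the only minimum of $U$.

Restrict the paths $u(\tau)$ to the finite-dimensional space
${\cal E}$ spanned by the Matsubara harmonics below a cutoff, with
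weight $e^{-{\cal S}}$,
\begin{equation}\label{action}
{\cal S}=\int_0^\beta\Big[\frac12\sum_n\dot u_n^2+U(u)\Big]d\tau .
\end{equation}
Since $W$ is bounded and continuous, the averages used below converge
when the cutoff is removed. Approximate the time integral of the last
term of (\ref{dec}) by a Riemann sum. Each resulting factor of
$e^{-{\cal S}}$ is a bounded decreasing function of a nonnegative
quadratic form. It is thus a positive superposition of indicators of
sublevel sets of this form, which are symmetric and convex.

The measure is therefore a mixture of measures, each of which is the
Gaussian measure of the harmonic crystal with $\xi^2=1/2$ times an
even log-concave factor. Each has zero mean. By the Brascamp--Lieb
inequality (Appendix~\ref{AC}), its covariance does not exceed the
Gaussian one. The same then holds for the mixture and for its limits.
Applied to $\int_0^\beta u_k^jd\tau$, this gives
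$\chi(u_k^j)\le2/\omega_k^2$.

By (\ref{B3}), $[p_k^{j+},[H,p_k^j]]\le(1+\Lambda)\omega_k^2$.
Inequality (\ref{C2}) then bounds $\chi(u_k^j)$ from below, and
\begin{equation}\label{sound}
\tfrac12\,\omega_k^2\le1/\chi(u_k^j)\le(1+\Lambda)\,\omega_k^2 .
\end{equation}
Because $[u_k^{j+},[H,u_k^j]]=1$, the middle quantity is the mean
square frequency of the relaxation spectrum of $u_k^j$. In this sense
both branches remain acoustic.

Finally, apply (\ref{C1}) to $u_k^j$ and to $p_k^j$, for which
$\chi(p_k^j)=1$. For the occupation numbers
$n_k=\langle a_k^+a_k+\tilde a_k^+\tilde a_k\rangle$ we have
$n_k+n_{-k}+2=\sum_j\langle\omega_k|u_k^j|^2+\omega_k^{-1}|p_k^j|^2\rangle$,
and so
\begin{equation}\label{nk}
n_k\le\frac{6T}{\omega_k}+\sqrt{1+\Lambda}.
\end{equation}
The one-phonon density matrix splits into blocks of size at most
$2\ell^3$, so its largest eigenvalue is $O(N^{1/3})$. Moreover, the
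density of phonons with $|k|<\epsilon$ vanishes with $\epsilon$.
There is neither an ordinary nor a generalized one-phonon condensate.

\section{Region of high temperatures}

Above $T_c$, relation (\ref{LRO}) shows only that $m$ is small at
large $\ell$. We now prove that it is exactly zero above a
temperature independent of $\ell$. We use the Helffer--Sj\"ostrand
approach \cite{HS}; for classical nonconvex gradient models see
\cite{CDM}. The negative part of the Hessian will be absorbed by
Hardy's inequality.

Equip ${\cal E}$ with the scalar product
$\int_0^\beta\sum_nu_n\cdot v_n\,d\tau$. Let $D$ be the gradient and
$\mathbb E$ the average with the action (\ref{action}). Fix a cell
$c$ and a time $\tau$, and take the larger of the two sublattices of
interior sites of the cell. These sites are pairwise nonadjacent and
carry $\nu$ displacement components, where
$(\ell-1)^3\le\nu\le2\ell^3$. Let ${\bf z}\in\mathbb R^\nu$ consist
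of the differences between $u_n(\tau)$ at these sites and the mean
over their six neighbors. Then $\ell^3s_c(\tau)\ge6|{\bf z}|^2$.

Let $\partial_i$, $i=1,\ldots,\nu$, be the derivatives along
time-independent shifts of these components, accompanied by the rigid
translation that keeps $\sum_nu_n=0$. They translate ${\bf z}$ by
unit vectors. For a smooth compactly supported $\Psi$ on ${\cal E}$
we have $\sum_i(\partial_i\Psi)^2\le\beta|D\Psi|^2$. Also
$\partial_i^2{\cal S}\le6\beta(1+\Lambda)$, by (\ref{B3}). Hardy's
inequality in $\mathbb R^\nu$, applied to $\Psi e^{-{\cal S}/2}$ and
followed by an integration by parts, gives
\begin{equation}
\frac{(\nu-2)^2}{4}\,\mathbb E\frac{\Psi^2}{|{\bf z}|^2}
\le\mathbb E\sum_i\Big\{(\partial_i\Psi)^2+\Psi^2
\Big[\tfrac12\partial_i^2{\cal S}-\tfrac14(\partial_i{\cal S})^2\Big]\Big\}
\le\beta\,\mathbb E\big[|D\Psi|^2+3\nu(1+\Lambda)\Psi^2\big].
\end{equation}
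Hence, with $K_2$ independent of $\ell$, $L$, $T$ and the cutoff,
\begin{equation}\label{hardy}
\mathbb E\big[\Psi^2/s_c(\tau)\big]\le
K_2\beta\,\mathbb E\big[|D\Psi|^2+\Psi^2\big].
\end{equation}

Let ${\cal L}=-D\cdot D+D{\cal S}\cdot D$. For a smooth compactly
supported $\Phi$ put $v=D\Phi$. Integration by parts gives
$\mathbb E({\cal L}\Phi)^2=\mathbb E|D^2\Phi|^2+\mathbb E\,\delta_v^2{\cal S}$,
where $|D^2\Phi|$ is the Hilbert--Schmidt norm. In the notation of
Appendix~\ref{AB},
\begin{equation}
\delta_v^2{\cal S}\ge\int_0^\beta\Big[\|v\|^2
-\Lambda\sum_c\frac{\|v\|_c^2}{s_c}\Big]d\tau .
\end{equation}
Apply (\ref{hardy}) to each $\Psi=v_{n'}^j(\tau)-v_n^j(\tau)$. The
sum of $|D\Psi|^2$ over bonds and components, integrated over $\tau$,
is at most $12|D^2\Phi|^2$. For $T\ge T_2\equiv12\Lambda K_2$ we thus
obtain
\begin{equation}\label{boch}
\mathbb E({\cal L}\Phi)^2\ge\frac12\,\mathbb E\int_0^\beta\|v\|^2d\tau .
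\end{equation}
By (\ref{B3}) and (\ref{boch}),
\begin{equation}
\big|\mathbb E\,\bar{\cal P}{\cal L}\Phi\big|^2
=\big|\mathbb E\,\delta_v\bar{\cal P}\big|^2
\le\frac{KT}{N}\,\mathbb E({\cal L}\Phi)^2 .
\end{equation}
The operator ${\cal L}$ is essentially self-adjoint on such $\Phi$
\cite{BGL}, and its kernel consists of the constants. So the
functions ${\cal L}\Phi$ are dense among those of zero mean. At $h=0$
symmetry gives $\mathbb E\bar{\cal P}=0$, and therefore
$\mathbb E|\bar{\cal P}|^2\le KT/N$. Removing the cutoff and using
(\ref{C1}), we find
\begin{equation}\label{high}
N\chi({\cal P})\le K,\qquad
\langle|{\cal P}|^2\rangle\le\frac{K(1+T)}{N}\qquad(T\ge T_2).
\end{equation}

\section{Region of existence of the paired phase}\label{S9}

The preceding sections prove the following statement.

{\bf Theorem.} {\it Let $1<4gE_0<e$. There is $r_0>0$ such that for
$0<r\le r_0$ the Hamiltonian (\ref{H}) has the following properties,
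with $T_c$ given by (\ref{Tc}).

(a) For every $T_1<T_c$ there is $\ell_0$ such that, for each fixed
$\ell\ge\ell_0$ and all $0<T\le T_1$,
\begin{equation}
\liminf_{L\to\infty}\langle|{\cal P}|^2\rangle>0,\qquad
\liminf_{h\to+0}\,\liminf_{L\to\infty}
\frac1N\sum_k\omega_k\re\langle a_ka_{-k}\rangle_h>0,\qquad
\limsup_{L\to\infty}\frac FN<2f_D(T).
\end{equation}

(b) For all $\ell\ge4$ and $T>0$ the bounds (\ref{sound}) and
(\ref{nk}) hold, and there is no one-phonon condensate.

(c) There is $T_2<\infty$, independent of $\ell\ge4$, such that
$\langle|{\cal P}|^2\rangle=O(1/N)$ for $T\ge T_2$.

(d) As $\ell\to\infty$, the free energy per site tends to $f_*(T)$
with error $O(\ell^{-2})$, and $m\to\sigma(T)$, uniformly on bounded
temperature intervals. The function $f_*$ has a second-order
transition at $T_c$, with the jump (\ref{jump}) and the
low-temperature law (\ref{T3}).}

The conditions $\gamma<e$ and $r\le r_0$ are not needed for the pair
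order alone. The bounds (\ref{up}) and (\ref{IR}) hold for all
$g,r>0$. If $F_0$ is the free energy of $H_0$, the variational
inequality gives
$F_0-F\le-\langle W\rangle\le gN\langle|P_c|^2\rangle$. Hence
\begin{equation}
m^2\ge\frac{2f_D-f_*}{g}-K\ell^{-3}.
\end{equation}
By (\ref{lambda}), $\lambda(0)=1-\gamma$. So for every $\gamma>1$ and
every $r$ the right side is positive at low temperatures and large
finite $\ell$.

\section{Discussion. Conclusions}

A phonon gas with pair correlations can be a true equilibrium phase.
The state found in \cite{Pol} lies above the Debye phase in free
energy, and its heat capacity drops on entering it. For the
Hamiltonian (\ref{H}) both signs are reversed. Unlike the solutions
in \cite{Pol,PZ}, the order is established for forces whose range
stays fixed in the thermodynamic limit.

The order is due entirely to fluctuations. The potential energy has
its only minimum at the undistorted lattice, but the zero-point and
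thermal vibrations become stronger along one spontaneously chosen
direction of polarization. In the self-consistent limit this splits
the two sound velocities. The phase is related to the composite, or
vestigial, orders discussed for magnets and superconductors
\cite{FOS}, although here the primary field never orders.

Several limitations should be stated. The Hamiltonian differs from
that of \cite{Pol}, which has no Gibbs state. Its phase symmetry is a
rotation of two degenerate polarizations, and it is periodic with
period $\ell$. The saturation factor in (\ref{P}) is a model choice
and is not derived for any material. The order of the transition and
formulas (\ref{T3}), (\ref{jump}) refer to the limit $\ell\to\infty$.
At finite $\ell$ we have proved that a transition occurs between
$T_1$ and $T_2$, but we have not determined its critical behavior.
For $T_c\le T<T_2$ we have shown only that $m\to0$ as
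$\ell\to\infty$.

\appendix

\section{Functions of the harmonic crystal}\label{AA}

With integration over the Brillouin zone,
\begin{equation}
f_D(T)=T\!\int\!\frac{d^3k}{(2\pi)^3}\ln\Big(2\sinh\frac{\omega_k}{2T}\Big),
\qquad
E(T)=\int\!\frac{d^3k}{(2\pi)^3}\frac{\omega_k}{2}\coth\frac{\omega_k}{2T}.
\end{equation}
Since $E\ge T$ and $0<E'\le1$,
\begin{equation}\label{A2}
TE'(T)\le E(T),\qquad E(T/\xi)\le\sqrt2\,E(T)\quad(\xi^2\ge1/2).
\end{equation}
The substitution $k=Tk'$ and the bound $\omega_k\ge2|k|/\pi$ give, as
$T\to0$,
\begin{equation}\label{A3}
E-E_0\sim\frac{\pi^2T^4}{30},\qquad E'\sim\frac{2\pi^2T^3}{15},\qquad
T^jE^{(j+1)}=O(T^3).
\end{equation}

To obtain (\ref{G}), write $I(E(T)+\delta)-f_D=\delta^2a(\delta,T)$.
By (\ref{I}), (\ref{A3}) and the inverse function theorem,
$a=1/(2E_0)+O(|\delta|+T^4)$. The $\delta$-derivatives of $a$ are
bounded, and the $T$-derivative of $a$ and of each of them is
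$O(T^3)$. We have
\begin{equation}
G=E_0\sum_\pm\big(x-t\pm\sqrt y\,\big)^2\,
a\Big(\frac r2\big(x-t\pm\sqrt y\,\big),T\Big)-\gamma ye^{-x^2-y}.
\end{equation}
The sum is smooth and even in $\sqrt y$, and hence smooth in $y$. For
bounded $t$, $T^4=O(r)$ and $T^3dT/dt=O(r)$. This proves (\ref{G})
together with its derivatives.

\section{Derivatives of the interaction}\label{AB}

For a displacement field $v$ let $\delta_v$ be the derivative along
$v$, and put
\[
\|v\|_c^2=\sum_{b=(n,n')}\alpha_{bc}|v_{n'}-v_n|^2,\qquad
\|v\|^2=\sum_c\|v\|_c^2\le12\sum_n|v_n|^2 .
\]
From (\ref{sq}) and the Schwarz inequality,
\begin{equation}\label{B1}
|\delta_vs_c|,\ |\delta_vq_c|\le2\ell^{-3/2}\sqrt{s_c}\,\|v\|_c,\qquad
|\delta_v^2s_c|,\ |\delta_v^2q_c|\le2\ell^{-3}\|v\|_c^2 .
\end{equation}
The derivatives of $P(s,q)$ decrease faster than any power of $s$.
Therefore
\begin{equation}\label{B2}
|\delta_vP_c|^2+|\delta_v^2P_c|\le\frac{K}{\ell^3}\frac{\|v\|_c^2}{1+s_c}.
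\end{equation}
Summing over cells, we obtain, with $\Lambda$ depending only on $g$
and $r$,
\begin{equation}\label{B3}
|\delta_v^2W|\le\Lambda\sum_c\frac{\|v\|_c^2}{1+s_c},\qquad
|\delta_v{\cal P}|^2\le\frac KN\|v\|^2 .
\end{equation}

\section{General inequalities}\label{AC}

{\it Susceptibility}. For
$\chi(A)=\int_0^\beta\langle e^{\tau H}A^+e^{-\tau H}A\rangle d\tau$
one has \cite{DLS}
\begin{equation}\label{C1}
\tfrac12\langle A^+A+AA^+\rangle\le T\chi(A)
+\tfrac12\sqrt{\chi(A)\,\langle[A^+,[H,A]]\rangle},
\end{equation}
and Bogolyubov's inequality
\begin{equation}\label{C2}
|\langle[A^+,A']\rangle|^2\le\chi(A)\,\langle[A'^+,[H,A']]\rangle .
\end{equation}
Both follow from the spectral representation and the Schwarz
inequality, the first with the help of $z\coth z\le1+|z|$.

{\it Chessboard theorem} \cite{FILS}. Let $Z>0$ be a
translation-invariant function of labels attached to the cells of a
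torus with an even number of cells in each direction. Suppose that
$Z^2\le Z_+Z_-$ for every bisection by coordinate planes between
cells, where $Z_\pm$ corresponds to reflecting the labels of one half
onto the other. Then $Z$ is at most the geometric mean, over the
cells, of the values obtained by giving all cells the label of that
cell.

{\it Brascamp--Lieb inequality} \cite{BL}. If a Gaussian measure on a
finite-dimensional space is multiplied by a log-concave function and
normalized, the variance of any linear function does not increase.

\end{document}
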